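# A short proof of the Azar–Jacob-Fanani bound for matching with delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar and Jacob-Fanani proved that their deterministic algorithm ALG(ε) for min-cost perfect matching with delays is $O(\varepsilon^{-1}m^{\log_2((3+\varepsilon)/2)})$-competitive on $m$ requests, in both the general and the bipartite problem. We prove both theorems together in under a page, with the explicit constant 4 for every $\varepsilon>0$. The proof rests on one observation: for a suitable $q<1$, the $q$-th power of length is subadditive when the algorithm joins two alternating paths.

## 1. The theorem

**The problem.** An adversary presents $m=2k$ requests online. Request $u$ arrives at time $t_u$ at a point $x_u$ of a metric space with distance $d$.

In the general problem (MPMD [3]), every pair of distinct requests is *allowed*. In the bipartite problem (MBPMD [4]), there are $k$ requests of each of two colours, and a pair is allowed if its colours differ. All requests must be matched in allowed pairs. Put

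$$D(u,v)=d(x_u,x_v)+|t_u-t_v|.$$

This function satisfies the triangle inequality. We call it *length*, and write $D(F)$ for the total length of a collection $F$ of pairs. Matching $u$ with $v$ at time $s\ge\max(t_u,t_v)$ costs

$$d(x_u,x_v)+(s-t_u)+(s-t_v)\;=\;D(u,v)+2\bigl(s-\max(t_u,t_v)\bigr).\tag{1}$$

OPT denotes the least total cost of an offline solution.

**The algorithm** [1]. Fix $\varepsilon>0$. An allowed pair $uv$ falls due at time

$$\tau(u,v)=\max(t_u,t_v)+D(u,v)/\varepsilon .$$

It is matched at that time if both requests are still unmatched. Pairs that fall due together are processed in any order. This is the hemisphere-growing rule called ALG(ε) and ALG-B(ε) in [1]. It needs no advance knowledge of $m$ or of the metric. It matches every request, since otherwise the leftover requests would contain an allowed pair, which would have been matched when it fell due.

**Theorem.** *Let $\varepsilon>0$ and $\alpha=\log_2\frac{3+\varepsilon}{2}$. On every instance of MPMD or MBPMD, the cost ALG of the algorithm satisfies*

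$$\mathrm{ALG}\;\le\;\Bigl(1+\frac2\varepsilon\Bigr)\bigl(2k^{\alpha}-1\bigr)\,\mathrm{OPT}\;\le\;\frac4\varepsilon\,m^{\alpha}\,\mathrm{OPT}.$$

This contains Theorems 1 and 2 of [1]. For $\varepsilon=0.01$ the ratio is $O(m^{0.59})$.

## 2. Previous work and what is new

**Competitive ratios.** Before [1], the deterministic bounds in terms of $m$ were $O(m^{2.46})$ [5] and $O(m)$ [6]. Dufay and Wattenhofer [7] later obtained $O(\log^5 m)$ for MPMD. The best ratio known today is $O(\log m)$. It is due to Ahmadian, Chawla, Kumar, Purohit and Zhang [8] for MPMD, and independently to Kuo [9] for both problems.

We do not improve these ratios. They concern different algorithms and use more machinery. The proof in [8] uses an online moat-growing dual and a local charging theorem. The proof in [9] uses an auxiliary matching, minimum net-cost augmenting paths and a continuous-time charging scheme. Neither bounds the cost of ALG(ε).

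**Known proofs.** The only earlier proof I know of the bound for ALG(ε) is the one in [1]. It adapts Reingold and Tarjan's analysis [2] of offline greedy matching, whose tight ratio is $\Theta(m^{\log_2(3/2)})$. After a four-case comparison of distances (Lemma 2 of [1]), it proceeds in four stages.

1. It reduces to one alternating cycle, by showing that the algorithm and the optimum behave in the same way on a sub-instance (Lemmas 3 and 4).
2. It defines an extremal function over all instances of a given size, and derives a recurrence for it (Lemma 6).
3. It simplifies the recurrence by examining the vertices of a linear program (also Lemma 6).
4. It solves the recurrence by a further induction (Lemma 5).

The bipartite case is then treated separately. For the offline bound, Emek, Langner and Wattenhofer [10] give another argument, through a series of reductions to instances on a line.

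**What is new.** We replace all four stages by a single invariant, (4) below, which is preserved because of the one-line inequality (3). The proof follows one run on one instance. It covers both problems, ties and zero distances at once, and it gives an explicit constant. It takes for granted only the concavity of $x^q$ for $0<q<1$ and Hölder's inequality.

**What is borrowed.** The length $D$, the accounting based on (1), the statement of (2) and the parity remark for the bipartite case come from [1]. They are reproved here, and (2) now needs no case analysis. Viewing a greedy edge as a link between two alternating paths, and paying a factor 2 for the last edge of a cycle, come from [2].

## 3. The proof

Let $A$ be the algorithm's matching, and let $M$ be the matching of an optimal offline solution. By (1),

$$\mathrm{ALG}=(1+2/\varepsilon)\,D(A)\qquad\text{and}\qquad D(M)\le \mathrm{OPT}.$$

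**Two inequalities.** Suppose the algorithm is about to match $a$ with $b$. Let $ac$ be an allowed pair with $c$ still unmatched, whether or not $c$ has arrived. Then $ac$ did not fall due earlier, so

$$t_a+\frac{D(a,b)}\varepsilon\;\le\;\tau(a,b)\;\le\;\tau(a,c)\;\le\;t_a+D(a,c)+\frac{D(a,c)}\varepsilon .$$

Hence

$$D(a,b)\le(1+\varepsilon)\,D(a,c).\tag{2}$$

Let $q=1/(1+\alpha)\in(0,1)$, so that $(3+\varepsilon)^q=2$. By concavity, $(x+h)^q-x^q$ is nonincreasing in $x$ for fixed $h\ge0$. So for $x\ge y\ge0$,

$$\bigl(x+(2+\varepsilon)y\bigr)^q-x^q\;\le\;\bigl((3+\varepsilon)y\bigr)^q-y^q\;=\;y^q.\tag{3}$$

**The invariant.** Form a multigraph on all $m$ requests. Start with the edges of $M$, and add the edges of $A$ one at a time, in the order the algorithm chooses them.

At each stage, the requests not yet matched by the algorithm have degree 1 and all others have degree 2. So the components are alternating paths and cycles, where two parallel edges count as a cycle. A path begins and ends with an edge of $M$, so it has an odd number of edges. Its two ends are therefore unmatched and form an allowed pair, in the bipartite problem too.

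We claim that at every stage, every path component $P$ satisfies

$$\boxed{\;D(P)^q\le\sum_{e\in P\cap M}D(e)^q.\;}\tag{4}$$

Initially each path is one edge of $M$, and equality holds. A new edge $ab$ either closes a path into a cycle, which creates no new path, or joins two paths, of lengths $x\ge y$ say.

In the second case, name the endpoints so that $a$ lies on the path of length $y$, and let $c$ be the other end of that path. By (2) and the triangle inequality, $D(a,b)\le(1+\varepsilon)y$. So the joined path $P$ has length at most $x+(2+\varepsilon)y$, and (3) gives $D(P)^q\le x^q+y^q$. Adding the inequalities (4) for the two old paths proves (4) for $P$.

**Summing up.** Since $|P\cap M|\le k$, Hölder's inequality bounds the right side of (4) by $k^{1-q}D(P\cap M)^q$. As $(1-q)/q=\alpha$, this gives

$$D(P)\le k^{\alpha}D(P\cap M).$$

At the end every component is a cycle. Each cycle arose from a path component $P$ by adding the edge between its ends, and that edge has length at most $D(P)$. So the cycle has length at most $2k^\alpha D(P\cap M)$. Summing over the cycles,

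$$D(A)+D(M)\le 2k^\alpha D(M).$$

This proves the first inequality of the theorem. The second follows from $2k^\alpha=4m^\alpha/(3+\varepsilon)$. ∎

## 4. A by-product for offline greedy matching

This section is not needed for the theorem. It shows that the invariant also controls individual edges.

Take $2k$ points in a metric space, either uncoloured or with $k$ of each colour. Offline greedy repeatedly matches a closest allowed pair of unmatched points. Let $g_1\ge\dots\ge g_k$ be its edge lengths, listed from last chosen to first. Let $W$ be the minimum length of a perfect matching by allowed pairs.

**Corollary.** *We have*

$$\sum_{j=1}^k g_j\le\bigl(2k^{\log_2(3/2)}-1\bigr)W\qquad\text{and}\qquad g_j\le\frac Wk\Bigl(\frac kj\Bigr)^{\log_2 3}\quad(1\le j\le k).$$

*Consequently, for $0<p<\log_3 2\approx0.63$,*

$$\sum_{j=1}^k g_j^{\,p}\le\frac{k^{1-p}\,W^p}{1-p\log_2 3}.$$

*Proof.* Greedy satisfies (2) with $D=d$ and $\varepsilon=0$. The derivation of (4) and of the bound on $D(A)$ uses no other property of the algorithm. So both hold with $q=\log_3 2$ and $M$ a minimum-length matching. This gives the first bound.

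Just before the edge of length $g_j$ is chosen, $2j$ points are unmatched, so there are $j$ paths. Each has length at least $g_j$, because greedy could have matched its ends. Summing (4) over these paths and applying Hölder's inequality gives

$$j\,g_j^{\,q}\le\sum_{e\in M}d(e)^q\le k^{1-q}W^q,$$

which is the second bound. For the third, raise the second to the power $p$ and use $\sum_{j\le k}j^{-r}\le k^{1-r}/(1-r)$ with $r=p\log_2 3<1$. ∎

The first bound is Reingold and Tarjan's [2], with their exact constant. Ottolini and Steinerberger [11, Theorem 1] proved $\sum_j g_j^{\,p}=O_p(k^{1-p}W^p)$ in the bipartite case for $p<1/2$, by tracking the optimal cost of the remaining points. The corollary extends that range to $p<\log_3 2$.

## References

[1] Y. Azar and A. Jacob-Fanani. Deterministic min-cost matching with delays. *Theory of Computing Systems*, 2020. arXiv:1806.03708. Lemma and theorem numbers refer to the arXiv version.

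[2] E. M. Reingold and R. E. Tarjan. On a greedy heuristic for complete matching. *SIAM J. Comput.* 10(4):676–681, 1981.

[3] Y. Emek, S. Kutten and R. Wattenhofer. Online matching: haste makes waste! *STOC* 2016, 333–344.

[4] I. Ashlagi, Y. Azar, M. Charikar, A. Chiplunkar, O. Geri, H. Kaplan, R. Makhijani, Y. Wang and R. Wattenhofer. Min-cost bipartite perfect matching with delays. *APPROX/RANDOM* 2017, 1:1–1:20.

[5] M. Bienkowski, A. Kraska and P. Schmidt. A match in time saves nine: deterministic online matching with delays. *WAOA* 2017, 132–146.

[6] M. Bienkowski, A. Kraska, H.-H. Liu and P. Schmidt. A primal-dual online deterministic algorithm for matching with delays. *WAOA* 2018, 51–68.

[7] M. Dufay and R. Wattenhofer. A deterministic polylogarithmic competitive algorithm for matching with delays. *SODA* 2026. arXiv:2510.20588.

[8] S. Ahmadian, S. Chawla, R. Kumar, M. Purohit and S. Zhang. A general framework for matching with delays. arXiv:2610.21285, 2026.

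[9] T.-W. Kuo. A deterministic $O(\log m)$-competitive algorithm for online minimum cost bipartite matching with delays. arXiv:2611.01553, 2026.

[10] Y. Emek, T. Langner and R. Wattenhofer. The price of matching selfish vertices. arXiv:1112.4632, 2011.

[11] A. Ottolini and S. Steinerberger. Greedy matching in optimal transport with concave cost. *Ann. Fenn. Math.* 50:549–562, 2025. arXiv:2307.03140. The theorem number refers to the arXiv version.
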